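# Local well-posedness with the sharp magnetic weight for compressible MHD with viscosity $\rho^\delta$, $\delta\ge0$, and far-field vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional resistive compressible MHD equations in an exterior domain, with pressure $A\rho^\gamma$, viscosities proportional to $\rho^\delta$, and far-field vacuum. We prove local existence and uniqueness for all $\delta\ge0$ and $\gamma>1$ when the initial magnetic field lies in a Sobolev space with weight $\rho_0^{-\theta_*}$, where
$$\theta_*=\min\Big\{\frac\delta2,\ \frac{1+\delta}4,\ \frac{1+\gamma}4\Big\}.$$
For every $\delta>0$ we show that the existence theorem fails with any smaller exponent. For $\delta\le1$, the initial velocity and magnetic field need only one derivative. Earlier results with degenerate viscosity covered $0<\delta\le1$, with exponent $(1+\delta)/2$ and two or three derivatives.

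## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be an exterior domain with smooth compact boundary $\Gamma$ and outer normal $n$. The case $\Omega=\mathbb R^3$ is included by deleting all boundary terms. We consider
$$\rho_t+\operatorname{div}(\rho u)=0,\quad \rho(u_t+u\cdot\nabla u)=\operatorname{div}\Sigma,\quad H_t-\eta\Delta H=\operatorname{curl}(u\times H),\quad \operatorname{div}H=0, \tag{1.1}$$
where $\Sigma=\rho^\delta Q(u)-P(\rho)I+M(H)$ and
$$Q(u)=\alpha(\nabla u+\nabla u^T)+\beta(\operatorname{div}u)I,\qquad P=A\rho^\gamma,\qquad M(H)=H\otimes H-\tfrac12|H|^2I .$$
Here $A,\eta,\alpha>0$, $2\alpha+3\beta\ge0$, $\gamma>1$ and $\delta\ge0$. We write $Lu=\operatorname{div}Q(u)$. On $\Gamma$ we impose
$$u\cdot n=0,\qquad (Q(u)n)_{\rm tan}=-Ku, \tag{1.2}$$
$$H\cdot n=0,\qquad \operatorname{curl}H\times n=0. \tag{1.3}$$
The friction $K$ is a smooth symmetric endomorphism of the tangent planes, of arbitrary sign. This covers the Navier conditions of [1, 2].

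Throughout, $\operatorname{div}H_0=0$, and $\rho_0$ is bounded, continuous and positive on $\overline\Omega$. It may tend to zero at infinity. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $L^pE=L^p(0,T;E)$. The notation $f\approx g$ means $C^{-1}g\le f\le Cg$.

### 1.1 Previous results

* **$\delta=1$.** Liu, Luo and Zhong [1] proved local well-posedness for compatible data with
$$\rho_0^{(\gamma-1)/2},u_0,H_0\in H^3,\quad \nabla\log\rho_0\in L^6,\quad \nabla^2\log\rho_0\in H^1,\quad H_0/\rho_0\in H^2 .$$

* **$0<\delta<1$.** Li, Lü and Yuan [2], building on [3], proved it under the following assumptions, where $\ell_0=\rho_0^{(\delta-1)/2}$ and $p_0=\rho_0^{\gamma-(1+\delta)/2}$:
$$\nabla\ell_0,\ p_0\in L^6,\quad \nabla^2\ell_0,\ u_0/\ell_0\in L^2,\quad \nabla p_0,\ \nabla u_0\in H^1,\quad H_0\in H^2,\quad \rho_0^{-(1+\delta)/2}H_0\in H^1 .$$
They also require the compatibility condition $\ell_0Lu_0\in L^2$. They remark that the exponent $(1+\delta)/4$ can be used in $\mathbb R^3$.

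* **$\delta=0$.** See Fan and Yu [4].

* **$\delta>1$.** There are results for $H=0$ in $\mathbb R^3$ [5, 6]. I know of none for (1.1)–(1.3) with far-field vacuum.

### 1.2 New results

Set
$$[H]_{m,\theta}=\sum_{i\le m}\|\rho_0^{-\theta}\nabla^iH\| .$$
Our hypotheses always imply $\nabla\log\rho_0\in L^\infty+L^4$. By Morrey's inequality,
$$|\log\rho_0(x)-\log\rho_0(y)|\le C(1+|x-y|). \tag{1.4}$$
Mollifying $\log\rho_0$ at unit scale and cutting off near $\Gamma$ therefore gives a smooth weight $\omega$ with
$$\omega\approx\rho_0^{-\theta_*},\qquad \omega=1\text{ near }\Gamma,\qquad \nabla^i\log\omega\in L^\infty\quad(i\ge1).$$
In particular $[H]_{m,\theta_*}\approx\|\omega H\|_{H^m}$.

For a weight $\kappa$, let $V_\kappa$ be the space of fields with $u\cdot n=0$ and $\|u\|_{V_\kappa}^2=\|\kappa u\|^2+\|\nabla u\|^2<\infty$. Define $\mathcal X_\kappa$ by the norm
$$\begin{aligned}\|u\|_{\mathcal X_\kappa}^2={}&\operatorname*{ess\,sup}_{0<t<T}\big(\|u\|_{V_\kappa}^2+t\|\kappa u_t\|^2+t\|\nabla^2u\|^2\big)\\&+\int_0^T\big(\|\kappa u_t\|^2+\|\nabla^2u\|^2+t\|u_t\|_{V_\kappa}^2+t^{3/4}\|\nabla^2u\|_4^2\big)\,dt .\end{aligned}$$

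**Theorem 1.** *Let $0\le\delta\le1$, so that $\theta_*=\delta/2$. Suppose there is a bounded, positive, locally Lipschitz function $w$ on $\overline\Omega$ such that, with $\kappa=w^{(1-\delta)/2}$ and $g=\nabla\log w$,*
$$g/\kappa\in L^\infty,\qquad w^{\gamma-\delta}g/\kappa\in L^2,\qquad \log(\rho_0/w)\in H^1\cap W^{1,4}. \tag{D}$$
*Let $u_0\in V_\kappa$, $[H_0]_{1,\delta/2}<\infty$ and $H_0\cdot n=0$. Then for some $T>0$, problem (1.1)–(1.3) with these data has a unique solution with $\rho\approx\rho_0$, $u\in\mathcal X_\kappa$ and $\omega H\in\mathcal X_1$.*

**Theorem 2.** *Let $\delta>1$, so that $\theta_*=(1+\min\{\delta,\gamma\})/4$. Suppose*
$$\nabla\log\rho_0\in L^\infty+L^6,\quad \nabla\rho_0^{\frac{\delta-1}2},\ \nabla\rho_0^{\frac{\gamma-1}2}\in H^2,\quad u_0\in H^3,\quad [H_0]_{3,\theta_*}<\infty .$$
*Suppose also that the data satisfy (1.2), (1.3) and $n\cdot\operatorname{div}\Sigma=0$ on $\Gamma$. Then for some $T>0$ there is a unique solution with*
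$$\rho\approx\rho_0,\quad \nabla\rho^{\frac{\delta-1}2},\nabla\rho^{\frac{\gamma-1}2}\in L^\infty H^2,\quad u,\omega H\in L^\infty H^3,\quad u_t,\omega H_t\in L^\infty H^1 .$$
*Moreover, $\rho^{(\delta-1)/2}\nabla^4u$ and $\nabla^4(\omega H)$ lie in $L^2L^2$.*

For non-existence we use a larger class that involves no weights. A *Lipschitz solution* is a distributional solution of (1.1), in conservative form, that takes the initial values $\rho_0,H_0$ and satisfies $u\cdot n=0$, (1.3), and
$$\rho\in L^\infty L^\infty,\qquad u\in L^1W^{1,\infty}\cap L^2L^\infty,\qquad H\in L^2H^2,\qquad H_t\in L^2L^2 .$$

**Theorem 3 (sharpness).** *In each case below there is a smooth $H_0$, vanishing near $\Gamma$, with $[H_0]_{m,\theta}<\infty$ for all $m$ and all $\theta<\theta_*$, for which the stated conclusion holds.*

1. *Let $0<\delta\le1$, and let $\rho_0$ be any density satisfying (D) with $\inf\rho_0=0$. Then there is no Lipschitz solution, for any $T>0$ and any initial velocity.*
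2. *Let $\delta>1$ and $u_0=0$. For a suitable smooth $\rho_0$ satisfying the hypotheses of Theorem 2, there is no Lipschitz solution with $u\in L^\infty H^3$, for any $T>0$.*

### 1.3 Comparison with earlier work

| Range | Previous exponent | Exponent here (sharp) | Derivatives of $u_0,H_0$ |
|---|---|---|---|
| $0<\delta<1$ | $(1+\delta)/2$ in [2] | $\delta/2$ | reduced from 2 to 1 |
| $\delta=1$ | $1$ in [1] | $1/2$ | reduced from 3 to 1 |
| $\delta>1$ | none | $(1+\min\{\delta,\gamma\})/4$ | 3 |

Theorem 1 admits all the data of [1] and [2].

For $\delta=1$, take $w=\rho_0$. It then suffices that
$$\nabla\log\rho_0\in L^\infty,\qquad \nabla\rho_0^{\gamma-1}\in L^2,\qquad u_0,\ H_0/\sqrt{\rho_0}\in H^1\ \text{ and tangent to }\Gamma .$$
This allows exponentially decaying densities, which [1] excludes.

For the data of [2], extend $\ell_0$ positively to $\mathbb R^3$ and let $\ell$ be its convolution with an even mollifier. Then $\nabla\ell\in L^\infty$ and $\|\ell-\ell_0\|_{H^2}\le C\|\nabla^2\ell_0\|$. Take $w=\ell^{2/(\delta-1)}$, so that $g/\kappa$ is a constant multiple of $\nabla\ell$. Condition (D) follows, since
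$$w^{\gamma-\delta}|\nabla\ell|\le C|\nabla p_0|+C|\nabla(\ell-\ell_0)| .$$
The conditions on $u_0$ and $H_0$ follow directly. For $\rho_0=\langle x\rangle^{-q}$, the restriction $q<1/(1-\delta)$ of [2] is relaxed to $q\le2/(1-\delta)$. The solutions in [1, 2] have additional regularity coming from their smoother data, which Theorem 1 does not assert.

**Methods and credit.** Dividing the momentum equation by a weight comparable to $\rho^\delta$ follows [2, 3], who credit the idea to Li and Li. The estimates for $u_t$ follow the pattern of [7], with time weights as in [8, 9]. The variables of §5 come from [11, 5, 6].

Three further ingredients are used here. First, we weight $H$ by the fixed smooth function $\omega$ and, for $\delta\le1$, keep the Lorentz force in divergence form. Second, we control the boundary values of the density through the normal stress (Lemma 5), in analogy with the effective viscous flux of Hoff and Lions. Third, the counterexamples exploit the classical virial obstruction to localized force-free fields.

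## 2. Preliminaries

We write $\Omega'$ for the intersection of $\Omega$ with a sufficiently large ball.

**Coercivity.** We have $Q(u):\nabla u\ge0$ pointwise, and $\alpha+\beta>0$. For compactly supported fields tangent to $\Gamma$, integration by parts gives
$$\int Q(u):\nabla u=\alpha\|\nabla u\|^2+(\alpha+\beta)\|\operatorname{div}u\|^2-\alpha\int_\Gamma u\cdot(\nabla n)u . \tag{2.1}$$
Likewise, $\|\operatorname{curl}u\|^2+\|\operatorname{div}u\|^2=\|\nabla u\|^2+O(\|u\|^2_{L^2(\Gamma)})$. Such boundary terms are bounded by $\epsilon\|\nabla u\|^2+C_\epsilon\|u\|_{L^2(\Omega')}^2$.

**Elliptic regularity.** The operators $L$ with (1.2) and $\Delta$ with (1.3) are therefore coercive, and the classical $L^p$ theory [10] applies. Let $u\in H^1_{\rm loc}$ be a weak solution of either problem with right side $S$, and let $6/5\le p<\infty$. For concentric balls $O\Subset O'$ of fixed radii, intersected with $\Omega$,
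$$\|\nabla^2u\|_{W^{i,p}(O)}\le C\big(\|S\|_{W^{i,p}(O')}+\|\nabla u\|_{L^2(O')}+\|u\|_{L^2(O')}\big). \tag{2.2}$$
The last term can be omitted away from $\Gamma$, by subtracting a constant from $u$. For $p\ge2$ these estimates can be summed over a covering of $\Omega$.

**Transport.** Let $v\in L^1W^{1,\infty}$ with $v\cdot n=0$. Its flow $X$ is bi-Lipschitz, has bounded displacement, and preserves $\Gamma$. The unique bounded solution of $\rho_t+\operatorname{div}(\rho v)=0$ is given by
$$\rho\circ X=\frac{\rho_0}{\det\nabla X}=\rho_0\exp\Big(-\int_0^t(\operatorname{div}v)\circ X\Big).$$
Put $\psi=\nabla\log\rho$. By (1.4) and differentiation,
$$\rho\approx\rho_0,\qquad |\psi\circ X|\le C\Big(|\psi_0|+\int_0^t|\nabla^2v|\circ X\Big). \tag{2.3}$$
The constants depend on $v$ only through $\|v\|_{L^1W^{1,\infty}}$. The transported quantities restricted to $\Gamma$ below are continuous. By the method of characteristics, their equations also hold on $\Gamma$ in the sense of distributions.

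**Traces.** Let $|\cdot|_*$ be the norm of $H^{-1/2}(\Gamma)$. Functions in $W^{1,4}(\Omega')$ are multipliers of $H^1(\Omega')$, and hence of $H^{\pm1/2}(\Gamma)$. For tangent $v$,
$$\operatorname{div}_\Gamma v=\operatorname{div}v-n\cdot(\nabla v)n,\qquad v\cdot\nabla_\Gamma\mu=\operatorname{div}_\Gamma(\mu v)-\mu\operatorname{div}_\Gamma v .$$
Since $\operatorname{div}_\Gamma$ maps $H^{1/2}$ to $H^{-1/2}$,
$$|\operatorname{div}_\Gamma v|_*\le C\|v\|_{H^1(\Omega')},\qquad |v\cdot\nabla_\Gamma\mu|_*\le C\|\mu\|_{W^{1,4}(\Omega')}\|v\|_{H^1(\Omega')}. \tag{2.4}$$

**The weighted field.** The field $b=\omega H$ satisfies (1.3) and
$$b_t-\eta\Delta b=\mathcal G(u,b):=\omega\operatorname{curl}(u\times b/\omega)+\eta\big(\omega\Delta(b/\omega)-\Delta b\big). \tag{2.5}$$
Here $\mathcal G$ is a sum of terms $b$, $\nabla b$, $ub$, $u\nabla b$ and $b\nabla u$. Their coefficients are independent of time and bounded with all derivatives.

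The constraint $\operatorname{div}H=0$ propagates under (2.5). Indeed,
$$H_t-\eta\nabla\operatorname{div}H=\operatorname{curl}E,\qquad E=u\times H-\eta\operatorname{curl}H,\qquad E\times n=0 .$$
Testing with gradients shows that $\operatorname{div}H\in L^2H^1$ is a weak solution of the Neumann heat equation with zero initial value. So it vanishes.

## 3. Existence for $0\le\delta\le1$

Write $V=V_\kappa$ and let $T\le1$. By (D), $\nabla\kappa^{-1}$ is bounded, so $\kappa\ge c/\langle x\rangle$. Cutting off at radius $R\to\infty$ shows that fields of bounded support are dense in $V$. This gives $V\subset L^6$ and justifies the integrations by parts below.

If $Y=\|u\|_{\mathcal X_\kappa}$, the Sobolev, trace and interpolation inequalities give
$$\|u\|_\infty+\|\nabla u\|_3+\|\nabla u\|_{L^2(\Gamma)}\le CYt^{-1/4},\qquad \|\nabla u\|_4\le CYt^{-3/8}, \tag{3.1}$$
$$\|t^{3/8}\nabla u\|_{L^2L^\infty}+\|t^{3/8}\kappa u_t\|_{L^2(L^3\cap L^4)}\le CY, \tag{3.2}$$
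$$\int_0^T\big(\|u\|_{W^{1,\infty}}+\|\nabla^2u\|_{L^2\cap L^4}\big)\,dt\le CYT^{1/8}. \tag{3.3}$$
In (3.2) we used $\|\kappa u_t\|_4\le C\|\kappa u_t\|^{1/4}\|u_t\|_V^{3/4}$.

**Lemma 4.** *Let $r$ be continuous on $[0,T]\times\overline\Omega$. Suppose*
$$C_0^{-1}\le r\le C_0,\qquad \|\nabla r\|_{L^\infty+L^4}+\|u_0\|_V+\|F(0)\|_{V'}\le C_0,$$
$$\|r_t\|_4+|\partial_tr^\delta|_*\le Nt^{-3/8},\qquad \|(f,F)\|\le Nt^{-1/4},\qquad \|(f,F)\|_4\le Nt^{-5/8},$$
$$\|t^{3/4}f_t\|_{L^2L^2}+\|t^{1/4}F_t\|_{L^2V'}\le N .$$
*If $T\le T(C_0,N)$, then the problem*
$$\kappa^2r\,u_t-\operatorname{div}(r^\delta Q(u))=\kappa f+F,\qquad u(0)=u_0, \tag{3.4}$$
*with (1.2) has a unique solution in $\mathcal X_\kappa$. It satisfies $\|u\|_{\mathcal X_\kappa}\le C_1$, where $C_1=C_1(C_0)$ is independent of $N$. The same holds in $\mathcal X_1$ for $b_t-\eta\Delta b=f$ with (1.3).*

*Proof.* Constants $C$ may depend on $C_0$ but not on $N$. Put $\nu=r^\delta$ and
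$$\mathfrak a(u,\varphi)=\int\nu Q(u):\nabla\varphi+\int_\Gamma\nu Ku\cdot\varphi .$$
This form is symmetric and bounded on $V$. Pointwise nonnegativity and (2.1) give $\mathfrak a(u,u)\ge c\|u\|_V^2-C\|\kappa u\|^2$.

*An elliptic estimate.* Suppose $u\in V$ and $\mathfrak a(u,\varphi)=\int S\cdot\varphi$ for all $\varphi\in V$ of bounded support. We claim that
$$\|\nabla^2u\|_p\le C(\|S\|_p+\|u\|_V),\qquad p=2,4. \tag{3.5}$$
Replacing $\varphi$ by $\varphi/\nu$ shows that $u$ weakly solves $-Lu=(S+Q(u)\nabla\nu)/\nu$ with (1.2). If $\nabla u\in L^q_{\rm loc}$, then (2.2) gives $\nabla u\in W^{1,q_1}_{\rm loc}$ with $1/q_1=\max\{1/p,\,1/q+1/4\}$. Since $1/4<1/3$, starting from $q=2$ and using Sobolev embedding we reach $q_1=p$ in finitely many steps. Summing the resulting local estimates proves (3.5).

*Approximation.* Extend $r,\nu,f,F$ to be constant in time after $T$, and replace each by its average over $(t,t+\epsilon)$. The hypotheses are preserved, up to harmless constants. The time derivatives of $r$ and $\nu$ are now bounded on $\overline\Omega$.

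Galerkin's method gives a solution $u\in C([0,T];V)$ for which
$$Y_0^2=\sup_t\big(\|u\|_V^2+t\|\kappa u_t\|^2\big)+\int_0^T\big(\|\kappa u_t\|^2+t\|u_t\|_V^2\big)$$
is finite. Let $\mathfrak a'$ be the form with coefficient $\nu_t$. Testing the equation and its time derivative with $u_t$ gives
$$\frac d{dt}\Big(\tfrac12\mathfrak a(u,u)-\langle F,u\rangle\Big)+\int\kappa^2r|u_t|^2=\tfrac12\mathfrak a'(u,u)-\langle F_t,u\rangle+\int\kappa f\cdot u_t, \tag{3.6}$$
$$\frac12\frac d{dt}\int\kappa^2r|u_t|^2+\mathfrak a(u_t,u_t)=-\frac12\int\kappa^2r_t|u_t|^2-\mathfrak a'(u,u_t)+\langle F_t,u_t\rangle+\int\kappa f_t\cdot u_t. \tag{3.7}$$

*Uniform estimates.* Apply (3.5) with $S=\kappa f+F-\kappa^2ru_t$. This gives
$$Y:=\|u\|_{\mathcal X_\kappa}\le C(Y_0+NT^{1/4}).$$
By (3.1) and the multiplier property on $\Gamma$,
$$|\mathfrak a'(u,\varphi)|\le CNt^{-3/8}\big(\|\nabla u\|_4+\|u\|_\infty\big)\|\varphi\|_V\le CNYt^{-3/4}\|\varphi\|_V .$$
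Also,
$$t\int\kappa^2|r_t||u_t|^2\le t\|r_t\|_4\|\kappa u_t\|\,\|\kappa u_t\|_4\le NYt^{-1/4}\cdot t^{3/8}\|\kappa u_t\|_4 .$$
The terms containing $f$ and $F$ are estimated by Cauchy–Schwarz. Thus the right side of (3.6), and $t$ times the right side of (3.7), have $L^1(0,T)$ norm at most $CNT^{1/4}(Y+Y^2)$. Furthermore,
$$\|F(t)\|_{V'}\le C+CNT^{1/4},\qquad \|\kappa u(t)\|\le C_0+\sqrt T\,Y .$$

Integrate (3.6), and then $t$ times (3.7). No initial term arises in the second integration, because $\liminf_{t\to0}t\|\kappa u_t\|^2=0$. For $NT^{1/4}\le1$ we obtain
$$Y^2\le C(1+Y)+C(NT^{1/4}+T)Y^2 .$$
Hence $Y\le C_1$ for small $T$, uniformly in $\epsilon$. Weak compactness gives a solution of (3.4).

For uniqueness, test the homogeneous equation with $u$, use $\int\kappa^2|r_t||u|^2\le CNt^{-3/8}\|\kappa u\|\|u\|_V$, and apply Gronwall's inequality.

For the magnetic problem, repeat the proof with $\kappa=r=1$, $F=0$ and the form $\eta\int(\operatorname{curl}b\cdot\operatorname{curl}\varphi+\operatorname{div}b\operatorname{div}\varphi)$. ∎

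**Proof of existence in Theorem 1.** Below, $C$ and $C_0$ depend only on the data, $C_1=C_1(C_0)$ comes from Lemma 4, and $N$ may also depend on $C_1$.

Let $\mathcal S$ be the set of pairs $(v,\tilde b)\in\mathcal X_\kappa\times\mathcal X_1$ with both norms at most $C_1$ and initial value $(u_0,\omega H_0)$. This set is nonempty by Lemma 4. It is convex, and it is compact in $C([0,T];L^2_{\rm loc}(\overline\Omega))$. Take $T$ so small that the integral in (3.3) is at most $1$ for every such $v$.

*The density.* Let $\rho$ be transported by $v$, and set $r=\rho/w$. By (D) and (2.3),
$$r\approx1,\qquad |\psi|\le C\kappa+\psi_*,\qquad \|\psi_*\|_{L^2\cap L^4}+\|w^{\gamma-\delta}\psi\|_{L^2\cap L^4}\le C, \tag{3.8}$$
for some function $\psi_*\ge0$. In particular, $\nabla r=r(\psi-g)$ is bounded in $L^\infty+L^4$ independently of $C_1$.

From $r_t=-r(\operatorname{div}v+v\cdot\psi)$, (3.1) and (3.8) we get
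$$\|r_t\|\le N,\qquad \|r_t\|_4\le Nt^{-3/8}.$$
On $\Gamma$ we have $\partial_t\rho^\delta=-v\cdot\nabla_\Gamma\rho^\delta-\delta\rho^\delta\operatorname{div}v$. So (2.4) and (3.1) give $|\partial_tr^\delta|_*\le Nt^{-1/4}$.

*The forces.* Define
$$G=w^{-\delta}\big[M(\tilde b/\omega)-(P(\rho)-P(\rho_0))I\big],$$
$$F=\operatorname{div}G-w^{-\delta}\nabla P(\rho_0),\qquad f=-\kappa r\,v\cdot\nabla v+\delta\big(r^\delta Q(v)+G\big)g/\kappa .$$
When $(v,\tilde b)=(u,\omega H)$, equation (3.4) is exactly the momentum equation divided by $w^\delta$.

Because $\theta_*=\delta/2$, the factor $w^{-\delta}\omega^{-2}$ is bounded and Lipschitz. With $r_0=\rho_0/w$, it follows that
$$|G|\le C(|\tilde b|^2+|r-r_0|),\qquad |G_t|\le C(|\tilde b||\tilde b_t|+|r_t|),$$
$$|F|\le C\big(|\tilde b|^2+|\tilde b||\nabla\tilde b|+|r-r_0|+w^{\gamma-\delta}|\psi|\big).$$
Together with (3.1) and (3.8), these give the $L^2$ and $L^4$ bounds on $f$ and $F$ required in Lemma 4. They also give $\|t^{1/4}G_t\|_{L^2L^2}\le N$.

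Since $\tilde b\cdot n=0$, the vector $Gn$ is normal to $\Gamma$. Hence $\langle\operatorname{div}G,\varphi\rangle=-\int G:\nabla\varphi$ for $\varphi\in V$, and $\|t^{1/4}F_t\|_{L^2V'}\le N$.

With $p=Aw^{\gamma-\delta}$ we have
$$w^{-\delta}\nabla P(\rho_0)=\nabla\big(p(r_0^\gamma-1)\big)+(\gamma-\delta+\delta r_0^\gamma)\,pg .$$
This belongs to $V'$ by (D). Since $\|G(0)\|\le C\|\omega H_0\|_4^2$, we get $\|F(0)\|_{V'}\le C$.

Finally,
$$|f_t|\le C\big(|r_t|(1+|v|)|\nabla v|+|v_t||\nabla v|+(1+|v|)|\nabla v_t|+|G_t|\big).$$
Thus $\|f_t\|\le N(t^{-1}+t^{-1/4}\|v_t\|_V)+C\|G_t\|$, which bounds $t^{3/4}f_t$ in $L^2L^2$.

By (3.1), $\mathcal G(v,\tilde b)$ obeys the same $L^2$ and $L^4$ bounds as $f$, and
$$\|\partial_t\mathcal G(v,\tilde b)\|\le Nt^{-1/4}\big(\|v_t\|_V+\|\tilde b_t\|_{H^1}\big).$$

*The fixed point.* Let $u$ solve (3.4), and let $b$ solve $b_t-\eta\Delta b=\mathcal G(v,\tilde b)$ with (1.3) and $b(0)=\omega H_0$. For small $T$, Lemma 4 shows that $(v,\tilde b)\mapsto(u,b)$ maps $\mathcal S$ into itself.

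By interpolation, convergence in $\mathcal S$ implies convergence in $L^2H^1_{\rm loc}\cap L^1W^{1,\infty}_{\rm loc}$. The corresponding densities then converge locally uniformly. Every limit point of the images therefore solves the limiting linear problems, and linear uniqueness shows that the map is continuous.

The Schauder–Tychonoff theorem gives a fixed point. By §2, $H=b/\omega$ is divergence free. ∎

## 4. Uniqueness for $0\le\delta\le1$

For two solutions with the same data, set
$$U=u_1-u_2,\quad B=\omega(H_1-H_2),\quad Z=\log(\rho_1/\rho_2),\quad \hat\mu=\rho_1^\delta-\rho_2^\delta,\quad \hat\Sigma=\Sigma_1-\Sigma_2 .$$
With $D=\partial_t+u_1\cdot\nabla$ and $\dot u_2=\partial_tu_2+u_2\cdot\nabla u_2$,
$$DZ=-\operatorname{div}U-U\cdot\psi_2,\qquad \rho_1(DU+U\cdot\nabla u_2)+(\rho_1-\rho_2)\dot u_2=\operatorname{div}\hat\Sigma . \tag{4.1}$$
The energy estimate for $U$ contains the friction term $\int_\Gamma\hat\mu\,Ku_2\cdot U$, which the $L^2$ norm of $Z$ does not control. The next lemma handles it.

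**Lemma 5.** *For two solutions with the same data, in the class of Theorem 1 or of Theorem 2, and for $0\le\tau\le T$,*
$$|\hat\mu(\tau)|_*\le C\Big(\sup_{t\le\tau}\|(U,Z)\|_{L^2(\Omega')}+\|(U,B)\|_{L^2(0,\tau;H^1(\Omega'))}\Big).$$

*Proof.* We may assume $\delta>0$. On $\Omega'$, both classes satisfy $\rho_i^{\pm1}\in L^\infty W^{1,4}$ and (3.1)–(3.3). Extend $n$ to a smooth field of bounded support. Put $\mu=\rho^\delta$ and $c_\delta=\delta/(2\alpha+\beta)$.

On $\Gamma$,
$$n\cdot\Sigma n=\mu\big((2\alpha+\beta)\operatorname{div}u-2\alpha\operatorname{div}_\Gamma u\big)-P-\tfrac12|H|^2 .$$
Use this to eliminate $\operatorname{div}u$ from $\mu_t+u\cdot\nabla_\Gamma\mu+\delta\mu\operatorname{div}u=0$. Subtracting the two resulting equations gives
$$\hat\mu_t+\operatorname{div}_\Gamma(\hat\mu u_1)+\lambda\hat\mu=-\mathcal R-c_\delta\,n\cdot\hat\Sigma n, \tag{4.2}$$
where
$$\lambda=(2\alpha c_\delta-1)\big(\operatorname{div}u_1-n\cdot(\nabla u_1)n\big)+c_\delta\frac{P_1-P_2}{\mu_1-\mu_2},$$
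$$\mathcal R=U\cdot\nabla_\Gamma\mu_2+2\alpha c_\delta\mu_2\operatorname{div}_\Gamma U+\tfrac12c_\delta(|H_1|^2-|H_2|^2).$$
The divided difference is a smooth function of $(\rho_1,\rho_2)$. Hence $\lambda\in L^1W^{1,4}(\Omega')$. By (2.4) and the trace embedding into $L^4(\Gamma)$,
$$|\mathcal R|_*\le C\|(U,B)\|_{H^1(\Omega')} .$$

Let $\xi_\tau$ be smooth and supported in a fixed bounded neighbourhood of $\Gamma$. Solve $D\xi=\lambda\xi$ backwards in $\Omega$, with $\xi(\tau)=\xi_\tau$. The support stays inside the ball defining $\Omega'$ if that ball is large enough. By characteristics,
$$\xi\in L^\infty W^{1,4},\qquad \|\xi(t)\|_{H^1}\le C\|\xi_\tau\|_{H^1}.$$
The traces of $\xi$ and $\hat\mu$ lie in $L^\infty H^{1/2}$, with time derivatives in $L^1H^{-1/2}$. We may therefore test (4.2) with $\xi$:
$$\int_\Gamma\hat\mu(\tau)\xi_\tau=-\int_0^\tau\langle\mathcal R,\xi\rangle-c_\delta\int_0^\tau\!\!\int_\Gamma\xi\,n\cdot\hat\Sigma n .$$

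Green's formula, (4.1) and the continuity equation give
$$\begin{aligned}\int_\Gamma\xi\,n\cdot\hat\Sigma n={}&\frac d{dt}\int\rho_1\xi\,n\cdot U-\int\rho_1\xi\,U\cdot(\lambda n+u_1\cdot\nabla n)\\&+\int\hat\Sigma:\nabla(\xi n)+\int\xi n\cdot\big(\rho_1U\cdot\nabla u_2+(\rho_1-\rho_2)\dot u_2\big).\end{aligned}$$
On $\Omega'$ we have $\lambda,u_1,\nabla u_2\in L^1L^\infty$ and $\dot u_2\in L^1L^3$. Also,
$$\|\hat\Sigma\|_{L^2(\Omega')}\le C\|(U,B)\|_{H^1(\Omega')}+C(1+\|\nabla u_2\|_\infty)\|Z\|_{L^2(\Omega')} .$$
After integration in time, every term is thus bounded by $\|\xi_\tau\|_{H^1}$ times the right side of the lemma. Duality completes the proof. ∎

**Proof of uniqueness in Theorem 1.** Let
$$\mathcal D(\tau)^2=\sup_{t\le\tau}\big(\|\kappa U\|^2+\|B\|^2\big)+\int_0^\tau\big(\|U\|_V^2+\|B\|_{H^1}^2\big).$$
By (3.8), $\|U\cdot\psi_2\|\le C\|U\|_V$. So (4.1) and Lemma 5 give
$$\|Z(t)\|\le C\sqrt t\,\mathcal D(t),\qquad |\hat\mu(t)|_*\le C\mathcal D(t).$$
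We also have
$$w^{-\delta}|\hat\Sigma-\rho_1^\delta Q(U)|\le C(1+|\nabla u_2|)|Z|+Ct^{-1/4}|B| .$$

Test the second equation of (4.1) with $w^{-\delta}U$. Using $|g|\le C\kappa$ and coercivity, we obtain
$$\begin{aligned}\frac d{dt}\int\kappa^2r_1|U|^2+c\|U\|_V^2\le{}&C(1+\|u_1\|_\infty+\|\nabla u_2\|_\infty)\|\kappa U\|^2\\&+C\|U\|_V\big(1+\|\nabla u_2\|_\infty+\|\kappa\dot u_2\|_3\big)\|Z\|\\&+C\|U\|_V\big(t^{-1/4}\|B\|+t^{-3/8}|\hat\mu|_*\big).\end{aligned}$$
From (2.5) and (3.1),
$$\frac d{dt}\|B\|^2+c\|B\|_{H^1}^2\le Ct^{-1/4}\|B\|\big(\|B\|_{H^1}+\|U\|_V\big).$$
By (3.1) and (3.2), $\sqrt t\,(\|\nabla u_2\|_\infty+\|\kappa\dot u_2\|_3)\in L^2(0,T)$. Young's inequality now gives $\mathcal D(\tau)^2\le\int_0^\tau q(t)\mathcal D(t)^2\,dt$ for some $q\in L^1(0,T)$. Hence $\mathcal D=0$, and then $Z=0$. ∎

## 5. Proof of Theorem 2

Put
$$k=\frac{\gamma-1}2,\quad l=\frac{\delta-1}2,\quad s=\min\{k,l\},\quad d=\frac\delta{\delta-1},\quad \phi=\frac{\sqrt{A\gamma}}k\rho^k,\quad h=\rho^l .$$
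Then $2\theta_*=1+s$. Let $0\le\zeta\le1$ be smooth, zero near $\Gamma$, and equal to one near infinity. For $0\le\varepsilon\le1$, set $a=h^2+\varepsilon\zeta^2$. We consider (2.5) together with
$$\phi_t+u\cdot\nabla\phi+k\phi\operatorname{div}u=0,\qquad h_t+u\cdot\nabla h+lh\operatorname{div}u=0, \tag{5.1}$$
$$u_t-aLu=\mathcal F:=-u\cdot\nabla u-k\phi\nabla\phi+d\,Q(u)\nabla h^2+\Lambda\mathcal B(b), \tag{5.2}$$
where
$$\Lambda=\rho^{-1}\omega^{-2},\qquad \mathcal B(b)=(\operatorname{curl}b-\nabla\log\omega\times b)\times b .$$
Both equations in (5.1) are forms of the continuity equation. For $\varepsilon=0$ the system is (1.1).

### 5.1 Basic estimates

Let $\rho$ be transported by a tangent field $u$ with $\int_0^T\|u\|_{H^3}\le1$. By (2.3), $\rho\approx\rho_0$ and $\|\psi\|_{L^\infty+L^6}\le C$. Set
$$R=1+\|(u,b)\|_{H^3}+\|(\nabla h,\nabla\phi)\|_{H^2}.$$
If $u\in L^1H^4$, the standard energy estimate for transport gives $\nabla h\in C([0,T];H^2)$ and
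$$\frac d{dt}\|\nabla h\|_{H^2}\le C\|u\|_{H^3}(1+\|\nabla h\|_{H^2})+C\|h\nabla^4u\|. \tag{5.3}$$
The same holds with $\phi$ in place of $h$.

Let $\sigma=\rho^s$, which is a constant multiple of $h$ or of $\phi$. The choice of $\theta_*$ gives $\Lambda=\omega^{-2}\sigma^{-1/s}\approx\sigma$. Since $\nabla\sigma/\sigma=s\psi$, the chain rule yields $|\Lambda_t|\le C|\sigma_t|$ and
$$\sum_{i\le3}|\nabla^i\Lambda|\le C\big(1+|\nabla^3\sigma|+(1+|\psi|)|\nabla^2\sigma|+(1+|\psi|)^2|\nabla\sigma|\big).$$
So $\Lambda$ is bounded in $H^3$ on unit balls, uniformly in their position. It is therefore a multiplier of $H^2$ and $H^3$, with norm at most $C(R)$. The Sobolev product estimates now give
$$\begin{gathered}\|\Lambda\mathcal B(b)\|_{H^3}\le C(R)\|b\|_{H^4},\qquad \|(\mathcal F,\mathcal G,h_t,\phi_t)\|_{H^2}\le C(R),\\ \|(\mathcal F_t,\mathcal G_t)\|\le C(R)\big(1+\|(u_t,b_t)\|_{H^1}\big).\end{gathered} \tag{5.4}$$

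Let $\mathbb E_T$ be the space with norm
$$\sup_t(\|u\|_{H^3}+\|u_t\|_{H^1})+\|u\|_{L^2H^4}+\|u_t\|_{L^2H^2}+\|u_{tt}\|_{L^2L^2}.$$
Its elements satisfy $(u,u_t)\in C([0,T];H^3\times H^1)$.

**Lemma 6.** *Let $T\le1$, and let $a$ be any coefficient with*
$$C_0^{-1}\le a\le C_0,\qquad \|\nabla a\|_{L^\infty H^2}+\|a_t\|_{L^2L^\infty}\le C_0 .$$
*Let $F\in L^2H^2$ and $F_t\in L^2L^2$. Suppose $u_0\in H^3$ satisfies (1.2), and $z_0=a(0)Lu_0+F(0)$ is tangent to $\Gamma$. Then $u_t-aLu=F$, with (1.2) and $u(0)=u_0$, has a unique solution in $\mathbb E_T$, and*
$$\|u\|_{\mathbb E_T}\le C(C_0)\big(\|u_0\|_{H^3}+\|F(0)\|_{H^1}+\|F\|_{L^2H^2}+\|F_t\|_{L^2L^2}\big).$$
*The same holds for $\eta\Delta$ with (1.3).*

*Proof.* By interpolation, the right side controls $\sup_t\|F\|_{H^1}$. Use Galerkin's method to solve
$$a^{-1}z_t-Lz=a^{-1}F_t+a^{-2}a_t(z-F),\qquad z(0)=z_0,$$
with (1.2). Testing with $z_t$ and applying Gronwall's inequality bounds $z$ in $L^\infty H^1$ and $z_t$ in $L^2L^2$. Then (2.2) bounds $z$ in $L^2H^2$.

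The equation for $z$ says that $\partial_t\big((z-F)/a\big)=Lz$. So $u=u_0+\int_0^tz$ satisfies (1.2) and $Lu=(u_t-F)/a$. Estimate (2.2) gives the remaining bounds. Uniqueness follows by testing $a^{-1}u_t=Lu$ with $u_t$. The magnetic case is identical. ∎

For the magnetic field, the tangency condition in Lemma 6 is automatic. Indeed, $H_t(0)=\operatorname{curl}E(0)$ with $E(0)\times n=0$.

### 5.2 Existence

*Step 1: fixed $\varepsilon>0$.* Now $a$ has a positive lower bound. The compatibility conditions do not depend on $\varepsilon$, because $\zeta=0$ near $\Gamma$.

Consider pairs $(v,\tilde b)$ in a ball of radius $C_1$ in $\mathbb E_T^2$, with the prescribed initial values and $v\cdot n=0$. Transport $\rho$ by $v$, and evaluate $a,\mathcal F,\mathcal G$ at $(\rho,v,\tilde b)$.

For $T$ small depending on $C_1$, we have $\int_0^T\|v\|_{H^4}\le1$. Then (5.3) bounds $\nabla h$ and $\nabla\phi$ in $L^\infty H^2$ independently of $C_1$. By (5.4), after decreasing $T$,
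$$\|a_t\|_{L^2L^\infty}+\|(\mathcal F,\mathcal G)\|_{L^2H^2}+\|(\mathcal F_t,\mathcal G_t)\|_{L^2L^2}\le C(C_1)\sqrt T\le1 .$$
For large $C_1$, Lemma 6 thus defines a map of this set into itself. The set is nonempty, by the same lemma with the coefficient and forces frozen at $t=0$. As in §3, the Schauder–Tychonoff theorem gives a solution, and $\operatorname{div}H=0$.

The existence time depends only on $\varepsilon$, $R(0)$, $\|\psi_0\|_{L^\infty+L^6}$ and the constants in $\omega\approx\rho_0^{-\theta_*}$. The compatibility conditions persist in time, so the construction can be restarted.

*Step 2: bounds independent of $\varepsilon$.* Put
$$W=\|\sqrt a\,\nabla^4u\|,\qquad Y(t)=\sup_{[0,t]}R^2+\int_0^t\big(W^2+\|b\|_{H^4}^2\big).$$
We claim that there are a constant $C_*\ge Y(0)$ and an increasing function $\Phi$, both independent of $\varepsilon$, such that
$$\sqrt t\,\Phi(Y(t))\le1\quad\Longrightarrow\quad Y(t)\le C_*. \tag{5.5}$$
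Choose $\Phi$ so large that the hypothesis implies $t\le1$, $\int_0^t\|u\|_{H^3}\le1$, and
$$\int_0^tC(R)\big(1+W+\|b\|_{H^4}\big)\le1$$
for each of the finitely many functions $C(R)$ that occur below. A plain $C$ depends only on the data.

The equations and (5.4) give $\|(u_t,b_t)\|_{H^1}+\|\phi_t\|_{H^2}\le C(R)$. Using also (5.3), and Lemma 6 for $b$, we get
$$\|u\|_{H^1}+\|\nabla\phi\|_{H^1}+\|\nabla h\|_{H^2}+\|b\|_{\mathbb E_t}\le C .$$

Let $\chi$ be a cutoff of bounded support that equals one on a neighbourhood of the closure of $\{\zeta\ne1\}$. Let $\bar a=a+\zeta_1$, where $\zeta_1\ge0$ is smooth, vanishes on $\operatorname{supp}\chi$, and equals one near infinity. Then $\bar a\ge1/C$, the field $\chi u$ satisfies (1.2), and
$$(\chi u)_t-\bar aL(\chi u)=\chi\mathcal F-a[L,\chi]u .$$
The commutator has order one. So Lemma 6 and (5.4) give $\|\chi u\|_{\mathbb E_t}\le C$.

It remains to estimate $y=\partial^3\phi$ and $z=\partial^3u$, where $\partial^3$ is any third-order spatial derivative. They satisfy
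$$\begin{aligned}y_t+u\cdot\nabla y+k\phi\operatorname{div}z&=S_0,\\ z_t+u\cdot\nabla z+k\phi\nabla y-aLz&=\partial_i(hS_1)+S_2,\end{aligned} \tag{5.6}$$
with
$$\|S_0\|+\|S_1\|\le C(R),\qquad \|S_2\|\le C(R)(1+W+\|b\|_{H^4}).$$
The transport and pressure commutators are standard, and the Lorentz term is covered by (5.4). The other two terms are handled as follows.

* For $[\partial^3,a]Lu$, use $\|h\nabla^3u\|_6+\|h\nabla^2u\|_\infty\le C(R)(1+W)$ together with
$$|\nabla a|\le C(R)\sqrt a,\quad |\nabla^2a|\le C(R)(1+h|\nabla^2h|),\quad |\nabla^3a|\le C(R)(1+|\nabla^2h|+h|\nabla^3h|).$$

* For $Q(u)\nabla h^2=2hJ$, where $J=Q(u)\nabla h\in H^2$, write
$$\partial^3(hJ)=\partial_i(h\,\partial^2J)+\partial_i[\partial^2,h]J .$$
Here $\|[\partial^2,h]J\|_{H^1}\le C(R)$.

Test (5.6) with $y$ and $\zeta^2z$. This is legitimate by the transport energy identity and because $z\in L^2H^1$, $z_t\in L^2H^{-1}$. The two coupling terms add up to
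$$k\int(1-\zeta^2)\phi\,y\operatorname{div}z-k\int y\,z\cdot\nabla(\zeta^2\phi).$$
This is bounded by $C(R)(1+W)$, since $h\ge1/C$ where $\zeta\ne1$. Integrating $L=\alpha\Delta+(\alpha+\beta)\nabla\operatorname{div}$ by parts, we conclude that
$$\frac d{dt}\big(\|y\|^2+\|\zeta z\|^2\big)+2\alpha\|\zeta\sqrt a\,\nabla z\|^2\le C(R)(1+W+\|b\|_{H^4}).$$
Integrating in time and adding the previous bounds proves (5.5).

*Step 3: the limit.* Choose $T$ with $\sqrt T\,\Phi(2C_*)\le1$. Since $Y$ is continuous, (5.5) gives $Y\le C_*$ for as long as the solution exists in $[0,T]$. Step 1 therefore extends it to all of $[0,T]$.

These bounds and the bound on $(u_t,b_t)$ are uniform in $\varepsilon$. Along a subsequence $\varepsilon\to0$, $(\rho,u,b)$ converges in $C([0,T];H^2_{\rm loc}(\overline\Omega))$. The limit solves (1.1)–(1.3), and it has the stated regularity by weak lower semicontinuity.

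### 5.3 Uniqueness

We use the notation of §4, and set $\hat h=h_1-h_2$, $\hat\phi=\phi_1-\phi_2$ and $\hat a=h_1^2-h_2^2$. Let
$$\mathcal D(\tau)^2=\sup_{t\le\tau}\|(U,B,\hat h,\hat\phi)\|^2+\int_0^\tau\big(\|h_1\nabla U\|^2+\|B\|_{H^1}^2\big).$$
This is finite because $\partial_th_i,\partial_t\phi_i\in L^\infty L^2$. We have
$$|\hat a|\le Ch_1|\hat h|,\qquad |\Lambda_1-\Lambda_2|\le C\sigma_1|Z|\le C(|\hat h|+|\hat\phi|).$$
The ratio $\hat a/\hat\mu$ is a smooth function of $(\rho_1,\rho_2)$. So Lemma 5 gives $|\hat a|_*\le C\mathcal D$.

The differences satisfy
$$D\hat h+lh_1\operatorname{div}U=O(|U|+|\hat h|),\qquad D\hat\phi+k\phi_1\operatorname{div}U=O(|U|+|\hat\phi|),$$
$$\begin{aligned}DU+k\phi_1\nabla\hat\phi={}&\operatorname{div}\big(h_1^2Q(U)+d\,\hat aQ(u_2)\big)+(1-d)\hat aLu_2\\&+O\big(h_1|\nabla U|+|\nabla B|+|(U,B,\hat h,\hat\phi)|\big),\end{aligned}$$
$$B_t-\eta\Delta B=\mathcal G(u_1,B)+\omega\operatorname{curl}(U\times b_2/\omega).$$
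Test these with $\hat h,\hat\phi,U,B$ respectively. The terms that need comment are the following.

* The pressure couplings cancel up to $C\|\hat\phi\|\|U\|$.
* Identity (2.1), applied to $h_1U$, gives the dissipation $c\|h_1\nabla U\|^2-C\|U\|^2$.
* The terms containing $\hat a$, including the boundary term, are bounded by $C\mathcal D\|h_1U\|_{H^1}$. Here we use $Lu_2\in L^\infty L^3$.
* Since $U\times b_2$ is normal on $\Gamma$, the last curl can be moved onto $\omega B$ with no boundary term. It contributes at most $C\|U\|\|B\|_{H^1}$.

Young's inequality gives $\mathcal D(\tau)^2\le C\int_0^\tau\mathcal D^2$. Hence $\mathcal D=0$. ∎

## 6. Proof of Theorem 3

Let $\mathbb B_R$ be the ball of radius $R$ about the origin. Fix a divergence-free $b_*\in C_c^\infty(\mathbb B_1)$ with $L^2$ norm $1$. Fix $\varphi\in C_c^\infty(\mathbb B_2;\mathbb R^3)$ with $\varphi(x)=x$ on $\mathbb B_1$. Then
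$$\int M(b_*):\nabla\varphi=\int\operatorname{tr}M(b_*)=-\tfrac12 . \tag{6.1}$$

In both parts we choose points $x_j$ with $|x_1|$ large and $|x_{j+1}|\ge2|x_j|$, and numbers $\varrho_j\approx\rho_0(x_j)$ with $\varrho_j\le e^{-j}$. We set
$$H_0=\sum_{j\ge1}a_j\,b_*(\cdot-x_j),\qquad a_j=j\varrho_j^{\theta_*}.$$
By (1.4), for every $\theta<\theta_*$,
$$[H_0]_{m,\theta}^2\le C\sum_j j^2\varrho_j^{2(\theta_*-\theta)}<\infty .$$

**Lemma 7.** *For a Lipschitz solution with this $H_0$, let $H^j(t,x)=H(t,x+x_j)/a_j$. Then $H^j$ is bounded in $L^\infty L^2(\mathbb B_4)$, and*
$$\lim_{\tau\to0}\ \limsup_{j\to\infty}\ \sup_{t\le\tau}\|H^j(t)-b_*\|_{L^2(\mathbb B_4)}=0 .$$

*Proof.* Put $b_*^j=b_*(\cdot-x_j)$ and $E=H/a_j-b_*^j$. This field is divergence free and satisfies (1.3). It solves
$$E_t+\eta\operatorname{curl}\operatorname{curl}E+u\cdot\nabla E=E\cdot\nabla u-E\operatorname{div}u+\eta\Delta b_*^j+\operatorname{curl}(u\times b_*^j).$$
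Let $e_j(t)=\int e^{-N|x-x_j|}|E|^2$. Testing with $e^{-N|x-x_j|}E$ gives
$$e_j'\le C_N(1+\|u\|_{W^{1,\infty}})(1+e_j),$$
with $C_N$ independent of $j$.

For $i\ne j$ we have $|x_i-x_j|\ge2^{\max\{i,j\}}$. By (1.4), for a large fixed $N$,
$$e_j(0)\le C\sum_{i\ne j}(a_i/a_j)^2e^{-N|x_i-x_j|}\le C\sum_{i\ne j}i^2e^{-|x_i-x_j|}\longrightarrow0 .$$
Gronwall's inequality proves both assertions. ∎

### Part 1

Since $\inf\rho_0=0$, we can choose the points $x_j$ as above with $\varrho_j=\rho_0(x_j)$. Suppose a Lipschitz solution exists. By (6.1) and Lemma 7, there is $\tau>0$ such that
$$\int M(H^j):\nabla\varphi\le-\tfrac14\qquad\text{for }t\le\tau\text{ and all large }j. \tag{6.2}$$
Test the conservative momentum equation with $\chi(t)\varphi(x-x_j)$, where $0\le\chi\in C_c^\infty(0,\tau)$ and $\int\chi=1$. By (2.3), $\rho\approx\varrho_j$ on the support of this test function. The inertial, viscous and pressure terms therefore give
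$$\tfrac14a_j^2\le C(\varrho_j+\varrho_j^\delta+\varrho_j^\gamma)\le C\varrho_j^\delta .$$
This contradicts $a_j^2=j^2\varrho_j^\delta$. ∎

### Part 2

We put small, rapid oscillations into the density. The acceleration $\rho^{-1}\operatorname{div}M(H)$ transfers them to the velocity.

*The data.* Let $x_j=(2^jR_0,0,0)$ with $R_0$ large. With $s$ as in §5, set
$$\varrho_j=e^{-|x_j|},\qquad \sigma_j=\varrho_j^s,\qquad \xi_j=(j\sigma_j)^{-1/2}\ge2 .$$
Choose a smooth $\bar\rho\approx e^{-|x|}$ that is constant near $\Gamma$, equals $\varrho_j$ on $x_j+\mathbb B_4$, and has $\nabla^i\log\bar\rho\in L^\infty$ for all $i\ge1$. Take $\chi_0\in C_c^\infty(\mathbb B_3;[0,1])$ equal to one on $\mathbb B_2$. Define
$$\rho_0^{-1}=\bar\rho^{\,-1}\Big(1+\sum_j\xi_j^{-1}\chi_0(x-x_j)\cos\big(\xi_j(x-x_j)_1\big)\Big).$$
Then $\nabla\log\rho_0\in L^\infty$. For each $s'\ge s$,
$$\|\rho_0^{s'}\|_{H^3(x_j+\mathbb B_4)}\le C\sigma_j\xi_j^2=C/j,$$
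so $\rho_0^{s'}\in H^3$. Near $\Gamma$ the data are constant with $u_0=H_0=0$, so the compatibility conditions hold.

*The velocity along trajectories.* Suppose there is a Lipschitz solution with $u\in L^\infty H^3$ and $u(0)=0$. By (2.3), $\psi$ is bounded in $L^\infty+L^6$. The momentum equation reads
$$u_t+u\cdot\nabla u=\rho^{-1}\operatorname{div}M(H)+S,\qquad S=\rho^{\delta-1}\big(Lu+\delta Q(u)\psi\big)-A\gamma\rho^{\gamma-1}\psi, \tag{6.3}$$
and $\|S\|_{L^2(x_j+\mathbb B_4)}\le C\sigma_j^2$.

Since $u\in L^\infty H^3$, its flow satisfies $\|X-\mathrm{id}\|_{H^3}\le Ct$, and composition with $X$ is bounded on $H^2$ and $H^3$. Put $X_j(t,y)=X(t,y+x_j)-x_j$. Take $\tau$ so small that (6.2) holds and $X_j(t,\mathbb B_2)\subset\mathbb B_3$ for $t\le\tau$.

On $\mathbb B_4$, the field $H^j$ solves the induction equation with initial value $b_*$ and a velocity bounded in $L^\infty H^3$. By Lemma 7 and interior energy estimates, $H^j$ is bounded in $L^\infty H^2(\mathbb B_3)\cap L^2H^3(\mathbb B_3)$. Consequently,
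$$I_j=\int_0^\tau\det\nabla X_j\;\big(\operatorname{div}M(H^j)\big)\circ X_j\,dt$$
is bounded in $H^2(\mathbb B_2)$. Also, $v_j(y)=u(\tau,X(\tau,y+x_j))$ is bounded in $H^3(\mathbb B_2)$.

We have $\nabla(\varphi\circ X_j^{-1})=\nabla\varphi+O(\tau)$ uniformly. After decreasing $\tau$ once more, (6.2) gives, for large $j$,
$$\int I_j\cdot\varphi=-\int_0^\tau\!\!\int M(H^j):\nabla(\varphi\circ X_j^{-1})\ge\frac\tau8 . \tag{6.4}$$

Now integrate (6.3) along trajectories. Since $\rho^{-1}\circ X=\rho_0^{-1}\det\nabla X$ and $a_j^2/\varrho_j=j^2\sigma_j$,
$$v_j=j^2\sigma_j\big(1+\xi_j^{-1}\cos(\xi_jy_1)\big)I_j+O_{L^2}(\sigma_j^2)\qquad\text{on }\mathbb B_2 .$$

*The contradiction.* Multiply this identity by $\xi_j\cos(\xi_jy_1)\varphi(y)$ and integrate. Three integrations by parts show that the left side is $O(\xi_j^{-2})=O(j\sigma_j)$.

On the right, use $\cos^2\vartheta=\frac12(1+\cos2\vartheta)$ and integrate the oscillating terms by parts twice. This gives
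$$j^2\sigma_j\Big(\frac12\int I_j\cdot\varphi+O(\xi_j^{-1})\Big)+O(\xi_j\sigma_j^2).$$
Divide by $j^2\sigma_j$. Since $\xi_j\to\infty$ and $\xi_j\sigma_j\to0$, we find that $\int I_j\cdot\varphi\to0$. This contradicts (6.4). ∎
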